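# Open books, 3-handles, and the relative $\mathcal L$-invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we compute the boundary complexity $r\mathcal L^\partial(X)$ of Castro, Islambouli, Miller and Tomova for every compact orientable 4-manifold $X$ with connected boundary. Apart from a correction for $S^1\times B^3$ summands, it is twice the open book genus of $\partial X$. We also show that their interior complexity $r\mathcal L^\circ(X)$ detects 3-handles. Apart from $S^1\times S^3$ summands, it is at least three times the number of 3-handles that $X$ requires, and it vanishes exactly when none are required.

We then answer both questions posed in their paper. The difference $r\mathcal L-r\mathcal L^\circ-r\mathcal L^\partial$ is unbounded, even among rational homology balls with genus three relative trisections.

## 1. Introduction

In this paper, we identify the topology measured by the two parts of the relative $\mathcal L$-invariant. Kirby and Thompson [KT] defined the $\mathcal L$-invariant of a closed 4-manifold by counting handleslides in a trisection diagram. Castro, Islambouli, Miller and Tomova [CIMT] extended it to a 4-manifold $X$ with boundary, where one slides arcs as well as closed curves. Counting all slides gives $r\mathcal L(X)$. Counting only slides of arcs gives the *boundary complexity* $r\mathcal L^\partial(X)$, and counting only slides of closed curves gives the *interior complexity* $r\mathcal L^\circ(X)$. Each is a minimum over all relative trisections of $X$. We recall the definitions in Section 2.2.

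Our first result is a formula for the boundary complexity. The *open book genus* $\operatorname{ob}(Y)$ of a closed 3-manifold $Y$ is the least first Betti number of a page of an open book on $Y$. Set
$$\operatorname{ob}_*(X)=\min\{\operatorname{ob}(\partial X_0)\mid X\cong X_0\,\natural\, m(S^1\times B^3),\ m\ge0\}.$$

**Theorem 3.5.** *For every $X$, we have $r\mathcal L^\partial(X)=2\operatorname{ob}_*(X)$. In particular, if $\partial X$ has no $S^1\times S^2$ summand, then $r\mathcal L^\partial(X)=2\operatorname{ob}(\partial X)$.*

In the second case, the lower bound is due to [CIMT]. The main new point is the upper bound, which is independent of both the monodromy and the interior of $X$.

**Theorem 3.4.** *Let $\mathcal T$ be a relative trisection whose pages have first Betti number $l$. After $2l$ suitable interior stabilizations, $\mathcal T$ has boundary complexity at most $2l$.*

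This disproves the lower bound in terms of displacement in the arc complex stated in [CIMT, Section 5]; see Remark 3.7.

For the interior complexity, let $h(X)$ be the least number of 3-handles in a handle decomposition of $X$, and set
$$h_*(X)=\min\{h(X_0)\mid X\cong X_0\,\#\,m(S^1\times S^3),\ m\ge 0\}.$$
We call $X$ a *2-handlebody* if $h(X)=0$.

**Theorem 4.5.** *For every $X$, we have $r\mathcal L^\circ(X)\ge 3h_*(X)$. Moreover, $r\mathcal L^\circ(X)=0$ if and only if $h_*(X)=0$.*

The closed case is very different. There, vanishing forces the manifold to be a connected sum of copies of $S^4$, $S^1\times S^3$, $\pm\mathbb{CP}^2$ and $S^2\times S^2$ [KT, Theorem 12]. By contrast, $r\mathcal L^\circ$ vanishes on every Stein domain and every link trace. Theorem 4.5 also gives a characterization by trisection diagrams of geometric simple connectivity, the property in Problem 4.18 of [Ki].

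**Corollary 4.6.** *A closed, simply connected 4-manifold $M$ has a handle decomposition without 1-handles if and only if $r\mathcal L^\circ(M\setminus\mathring B^4)=0$.*

Two questions are posed in [CIMT]. The first is whether $r\mathcal L=r\mathcal L^\circ+r\mathcal L^\partial$. The second is whether $r\mathcal L$ is unbounded on relative trisections of a fixed genus. One family answers the first negatively, and the second positively in every genus at least three.

**Theorem 5.2.** *For every prime $q$, there is a rational homology ball $X_q$ with a genus three relative trisection such that*
$$r\mathcal L^\circ(X_q)=0,\qquad r\mathcal L^\partial(X_q)\le4,\qquad r\mathcal L(X_q)\ge\sqrt{2\log_2q}.$$

The last inequality follows the approach of Asano, Naoe and Ogawa [ANO], who used first homology to show that the closed invariant is unbounded. We do not obtain a general formula for $r\mathcal L$, or for the nonzero values of $r\mathcal L^\circ$. The closed invariant is known to be uncomputable [DKLR].

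### Organization

- **Section 2:** We fix notation and prove two elementary lemmas about cut systems.
- **Section 3:** We introduce a folding operation and compute $r\mathcal L^\partial$.
- **Section 4:** We relate $r\mathcal L^\circ$ to 3-handles, using a normal form for 2-handlebodies.
- **Section 5:** We bound $r\mathcal L$ from below and prove Theorem 5.2.

## 2. Preliminaries

Throughout, $X$ is a smooth, compact, connected, orientable 4-manifold with nonempty connected boundary.

### 2.1. Relative trisections

Let $\mathcal T$ be a $(g,k;p,b)$-relative trisection of $X$, in the sense of [GK, CGP], with central surface $\Sigma$. Put
$$n=g-p,\qquad l=2p+b-1,\qquad s_i=k_i-l.$$
The page $P$ of the induced open book has $b_1(P)=l$.

Write $H_\alpha,H_\beta,H_\gamma$ for the three compression bodies. Each is defined by $n$ curves on $\Sigma$. We have $\partial H_\alpha=\Sigma\cup P_\alpha$, where $P_\alpha$ is a page, and likewise for $\beta$ and $\gamma$. Write $X_{\alpha\beta},X_{\beta\gamma},X_{\gamma\alpha}$ for the sectors, with parameters $s_1,s_2,s_3$. The boundary of $X_{\alpha\beta}$ is the union of $N_{\alpha\beta}=H_\alpha\cup H_\beta$ and the product region $W_{\alpha\beta}\subset\partial X$ swept out by the pages from $P_\alpha$ to $P_\beta$.

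We use three standard facts.

**(F1)** Every open book on $\partial X$ is induced by a relative trisection of $X$ [GK].

**(F2)** Each sector is a copy of the model $(P\times I\times I)\,\natural\, s(S^1\times B^3)$. The sum is taken along $P\times I\times\{0\}$, so that $N=(P\times I\times\{0\})\,\#\,s(S^1\times S^2)$, and $W$ is the rest of the boundary. The filling of $N$ by the model is unique up to diffeomorphism rel $N$. Hence a relative trisection diagram determines a trisected 4-manifold [CGP].

**(F3)** Disjoint spheres with connected complement in the boundary of a 4-dimensional 1-handlebody are belt spheres of 1-handles in some decomposition into a 0-handle and 1-handles. In particular, they bound disjoint balls. This follows from the Laudenbach–Poénaru theorem [LP].

Connected sum of a relative diagram with a closed trisection diagram corresponds to interior connected sum, and does not change the open book. When the closed diagram is a genus one diagram of $S^4$, this operation is an *interior stabilization*.

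### 2.2. The relative $\mathcal L$-invariant

We follow [CIMT]. A *vertex* $(x;a)$ of the cut complex consists of $n$ curves $x_i$ and $l$ arcs $a_j$, all disjoint, which cut $\Sigma$ into a disk with $2n$ holes. Arcs are taken up to isotopy rel endpoints. An edge replaces one element of a vertex by an element disjoint from the remaining ones.

- A *type 0* edge replaces a curve by a disjoint curve.
- A *type $0^\partial$* edge replaces an arc by an arc with the same endpoints and disjoint interior, leaving on the same side at both ends.
- A *type 1* edge replaces a curve by a curve meeting it once.

In the first two cases, the old and new elements cobound a planar region together with some of the holes. Thus these edges are slides over closed curves.

A *valid path* $\delta$ for $\mathcal T$ runs through vertices $v_1,\dots,v_7$ in order and satisfies three conditions.

1. The three *segments* $v_1\to v_2$, $v_3\to v_4$ and $v_5\to v_6$ consist of edges of types $0$ and $0^\partial$. Their curves define $H_\alpha$, $H_\beta$ and $H_\gamma$, respectively.
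2. The three *transitions* $v_2\to v_3$, $v_4\to v_5$ and $v_6\to v_7$ consist of exactly $n-s_1$, $n-s_2$ and $n-s_3$ edges of type 1.
3. The vertices $v_1$ and $v_7$ have the same closed curves.

The arcs of $v_1$ and $v_7$ differ by the monodromy. Valid paths always exist. As in the proof of this in [CIMT], any slide of closed curves can be carried out from any vertex, by first sliding the arcs out of the way.

Let $e^\circ(\delta)$ and $e^\partial(\delta)$ count the edges of types $0$ and $0^\partial$. The invariants $r\mathcal L^\circ(\mathcal T)$, $r\mathcal L^\partial(\mathcal T)$ and $r\mathcal L(\mathcal T)$ are the minima of $e^\circ$, $e^\partial$ and $e^\circ+e^\partial$ over valid paths. Minimizing further over $\mathcal T$ gives the invariants of $X$. Clearly $r\mathcal L\ge r\mathcal L^\circ+r\mathcal L^\partial$.

### 2.3. Triangular pairs

A *curve system* is a collection of $n$ disjoint curves with connected complement. Two curve systems $x,y$ form a *triangular pair* if they can be numbered so that, for some $r$:

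- $x_i=y_i$ for $i>r$;
- for $i\le r$, the curve $y_i$ meets $x_i$ once and misses $x_j$ for all $j>i$.

Reversing the order of the first $r$ indices shows that this condition is symmetric in $x$ and $y$.

**Lemma 2.1.** *A triangular pair can be put in standard position by sliding only the curves of one system, chosen in advance. The curve systems at the ends of a transition form a triangular pair.*

*Proof.* The curve $x_r$ meets no curve of $y$ other than $y_r$. Slide the other curves of $x$ over $x_r$, along $y_r$, until they miss $y_r$. This creates no new intersections. Repeating with $r-1,\dots,1$ gives standard position.

For a transition of length $n-s$, the algebraic intersection matrix of the two systems has rank $n-s$. So at least $n-s$ of the original curves are absent at the end. Each edge therefore removes a different original curve, and every new curve survives. Number the curves in the order of the edges. ∎

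**Lemma 2.2.** *Let $(x;a)$ be a vertex. Let $S\subset\mathring\Sigma$ be a subsurface of total genus $n$ which contains $x$, and each component of which has connected boundary. Then the arcs $a$ can be moved off $S$ by type $0^\partial$ edges.*

*Proof.* Surgery along $x$ turns $S$ into a disjoint union of disks. In the surgered surface, isotope $a$ off these disks rel endpoints. We may assume that the arcs cross the surgery disks one at a time. Each crossing is a type $0^\partial$ edge. ∎

## 3. Boundary complexity and open books

### 3.1. Arcs that move at most once

Each arc keeps its endpoints along a valid path, so it makes sense to count how often it moves. In [CIMT], an arc that moves at most once is used to find an $S^1\times S^2$ summand of $\partial X$. We show that the corresponding spheres bound disjoint balls in $X$.

**Proposition 3.1.** *Suppose that $m$ of the $l$ arcs move at most once along a valid path. Then $X\cong X_0\,\natural\,m(S^1\times B^3)$, where $\operatorname{ob}(\partial X_0)\le l-m$.*

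*Proof.* A *vertical disk* in $H_\alpha$ for an arc $c\subset\Sigma$ is a properly embedded disk whose boundary consists of $c$ and an arc in $P_\alpha$. We call the latter arc its *shadow*. The arcs of any vertex have disjoint vertical disks in the compression body defined by that vertex.

Let $c_1,\dots,c_m$ be the given arcs as they appear in $v_4$, and hence also in $v_5$. They have disjoint vertical disks $D_j^\beta\subset H_\beta$ and disjoint vertical disks $D_j^\gamma\subset H_\gamma$. If $c_j$ does not move in the second segment, it belongs to $v_2$. Otherwise it does not move in the third segment, and it belongs to $v_7$. In either case it has a vertical disk $D_j^\alpha\subset H_\alpha$.

The shadows of $D_j^\alpha$ and $D_j^\beta$ are both homotopic to $c_j$ in $X_{\alpha\beta}$, rel endpoints. By (F2), the inclusion $W_{\alpha\beta}\subset X_{\alpha\beta}$ is $\pi_1$-injective. So, under the product identification of $P_\alpha$ with $P_\beta$, the two shadows are homotopic rel endpoints, and hence isotopic [Ep]. The same holds in the other two sectors.

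The shadows of the $D_j^\beta$ are disjoint. We may therefore isotope each $D_j^\alpha$, fixing $c_j$, so that their shadows are disjoint as well. Surgery along innermost circles then makes the disks $D_j^\alpha$ disjoint.

The two systems of shadows in $W_{\alpha\beta}$ are isotopic, so they cobound disjoint disks, each meeting every page in one arc. Together with $D_j^\alpha\cup D_j^\beta$, these give $m$ disjoint spheres in $\partial X_{\alpha\beta}$. The spheres meet $\Sigma$ in the arcs $c_j$. Since $\Sigma\setminus\bigcup c_j$ is connected, the spheres have connected complement. By (F3), they bound disjoint balls in $X_{\alpha\beta}$.

Do the same in the other sectors. For each $j$, the three balls fit together around $c_j$ to form a properly embedded ball in $X$. Cutting along these $m$ balls gives a connected manifold $X_0$, from which $X$ is recovered by attaching $m$ 1-handles. The boundary of $X_0$ has an open book whose page is $P$ cut along the $m$ shadows. This page is connected and has first Betti number $l-m$. ∎

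### 3.2. Folding

When two relative trisections are glued, their arcs close up, and type $0^\partial$ edges become type 0 edges [CIMT, Section 3.2]. We will achieve the same effect without changing $X$. We close up the arcs in a mirror copy of the page, and then supply a fresh page to carry new arcs.

Fix a valid path $\delta$ for $\mathcal T$, with $l\ge1$. Identify $P$ with the surface obtained by surgering $\Sigma$ along the curves of $v_4$. Let $b_1,\dots,b_l\subset P$ be the images of the arcs of $v_4$. They cut $P$ into a disk. Remove a small open disk from its interior to obtain $P^\circ$.

The surface $P$ is a disk with $l$ bands, whose cocores are the $b_j$. Extend the cores of the bands to disjoint arcs $u_j\subset P^\circ$ with both ends on the new boundary circle. Then $|u_i\cap b_j|=\delta_{ij}$, and the $u_j$ cut $P^\circ$ into a collar of $\partial P$.

Let bars denote mirror copies, and set
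$$\Sigma'=\Sigma\ \cup_{\partial\Sigma}\ \overline{P^\circ}\ \cup_{S^1}\ P^\circ=(\Sigma\cup_\partial\overline P)\,\#\,P.$$
This surface has genus $g+l$ and boundary $\partial P$. From now on, the arcs $b=(b_j)$ lie in the last piece $P^\circ$. The curves $d_j=u_j\cup\overline{u_j}$ are disjoint from one another and from $\Sigma$.

Let $v=(x;a)$ be any vertex of $\delta$. Close up its arcs to curves
$$\widehat a_j=a_j\cup\overline{b_j}.$$
The curve $d_j$ meets each of $\widehat a_j$ and $b_j$ once, and misses the other elements of $x\cup\widehat a\cup b$. Slide $b_j$ over $\widehat a_j$ along a fixed subarc of $d_j$ joining them, and call the resulting arc $b^a_j$. It misses $d\cup\widehat a$. It lies near $b_j\cup d_j\cup\widehat a_j$, so it also misses every curve in $\Sigma\setminus a$. Define
$$v^0=(x\cup\widehat a;\ b),\qquad v^1=(x\cup\widehat a;\ b^a),\qquad v^2=(x\cup d;\ b^a).$$

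The $n+l$ curves $x\cup\widehat a$ have connected complement in the closed genus $n+l$ surface $\Sigma\cup\overline P$. Hence $v^0$ is a vertex for $\Sigma'$. Part (1) of the next lemma shows that $v^1$ and $v^2$ are vertices too.

**Lemma 3.2.** *The following hold.*

1. *There are $l$ edges of type $0^\partial$ leading from $v^0$ to $v^1$, and $l$ edges of type 1 leading from $v^1$ to $v^2$.*
2. *An edge of type 0 or 1 from $v$ to $w$ gives an edge of the same type from $v^i$ to $w^i$, for each $i$.*
3. *An edge of type $0^\partial$ from $v$ to $w$ gives an edge of type 0 from $v^0$ to $w^0$.*

*Proof.* For (1), first replace each $b_j$ by $b^a_j$, and then replace each $\widehat a_j$ by $d_j$.

For (2), the arcs $a$ are unchanged. The old and new curves lie in $\Sigma\setminus a$, so they miss $\widehat a$, $d$, $b$ and $b^a$.

For (3), suppose $a_j$ is replaced by $a_j'$. Since $a_j'$ leaves $a_j$ on the same side at both ends, we can push $\overline{b_j}$ to that side. This makes $a_j'\cup\overline{b_j}$ disjoint from $\widehat a_j$. ∎

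Let $\alpha,\beta,\gamma$ be the curve systems of $v_2,v_4,v_5$, and let $a$ be the common arcs of $v_4$ and $v_5$. Define the *folded diagram*
$$\mathcal D'=(\Sigma';\ \alpha\cup d,\ \beta\cup\widehat a,\ \gamma\cup\widehat a).$$

**Lemma 3.3.** *The diagram $\mathcal D'$ describes a relative trisection $\mathcal T'$ obtained from $\mathcal T$ by $l$ interior stabilizations. Its parameters are $n+l$ and $(s_1,s_2+l,s_3)$.*

*Proof.* Regular neighborhoods of the sets $d_j\cup\widehat a_j$ are disjoint punctured tori which miss $\beta\cup\gamma$. The curves $\alpha$ miss $d$, so they enter these tori only to cross $\widehat a$. Remove these crossings by sliding over $d_j$ along $\widehat a_j$.

After the slides, $\mathcal D'$ is a connected sum. It has $l$ summands $(d_j,\widehat a_j,\widehat a_j)$, each a genus one diagram of $S^4$. The remaining summand is obtained by surgering $\Sigma'$ along $d$. Because the $u_j$ cut $P^\circ$ into a collar, this surgery turns $\overline{P^\circ}\cup P^\circ$ into a collar of $\partial\Sigma$. It also turns the slides over $d$ into isotopies. So the remaining summand is $(\Sigma;\alpha,\beta,\gamma)$. ∎

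**Theorem 3.4.** *Let $\mathcal T$ be a relative trisection whose pages have first Betti number $l$. After $2l$ suitable interior stabilizations, $\mathcal T$ has boundary complexity at most $2l$.*

*Proof.* There is nothing to prove if $l=0$. Otherwise, fold along a valid path $\delta$. Lemma 3.2 gives the following path, where each arrow is labeled by the type of all its edges:
$$v_2^2\xrightarrow{1}v_3^2\xrightarrow{1}v_3^1\xrightarrow{0^\partial}v_3^0\xrightarrow{0}v_4^0\xrightarrow{1}v_5^0\xrightarrow{0}v_6^0\xrightarrow{0^\partial}v_6^1\xrightarrow{1}v_6^2\xrightarrow{1}v_7^2.\tag{$*$}$$
It has exactly $2l$ edges of type $0^\partial$. Its three runs of type 1 edges have lengths $n-s_1+l$, $n-s_2$ and $n-s_3+l$. By Lemma 3.3, these are the required lengths of transitions for $\mathcal T'$.

We complete $(*)$ to a valid path in two ways.

*(a) If the first segment of $\delta$ has no type $0^\partial$ edges, then $r\mathcal L^\partial(\mathcal T')\le2l$.*

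Lemma 3.2(2) gives a path of type 0 edges from $v_1^2$ to $v_2^2$. Put it in front of $(*)$. The result is valid, since $v_1^2$ and $v_7^2$ have the same closed curves.

*(b) For any $\delta$, the trisection $\mathcal T'$, with its compression bodies listed in the order $\beta,\gamma,\alpha$, has a valid path whose first segment has no type $0^\partial$ edges.*

Start at $v_3^0$ and follow $(*)$ to $v_7^2$. The curves of $v_7^2$ and $v_2^2$ are related by slides inside $\Sigma$. So we can continue, by edges of types $0$ and $0^\partial$, to a vertex with the curves of $v_2^2$.

Let $S$ be the complement of a regular neighborhood of $\partial\Sigma'$ and the arcs of $v_2^2$. It has genus $n+l$ and connected boundary, and it contains every curve of the transition $v_2^2\to v_3^1$. Use Lemma 2.2 to move the current arcs off $S$, and then perform that transition. We end at a vertex with the curves of $v_3^1$, which are the curves of $v_3^0$. The path is therefore valid. Its first segment is $v_3^0\to v_4^0$, which has only type 0 edges.

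To finish, list the compression bodies of $\mathcal T$ in the order $\gamma,\alpha,\beta$. Fold once and apply (b). Then fold along the resulting path and apply (a). ∎

**Theorem 3.5.** *For every $X$, we have $r\mathcal L^\partial(X)=2\operatorname{ob}_*(X)$. In particular, if $\partial X$ has no $S^1\times S^2$ summand, then $r\mathcal L^\partial(X)=2\operatorname{ob}(\partial X)$.*

*Proof.* Suppose exactly $m$ arcs move at most once along a valid path $\delta$. By Proposition 3.1,
$$e^\partial(\delta)\ge2(l-m)\ge2\operatorname{ob}_*(X).$$

Conversely, let $X\cong X_0\,\natural\,m(S^1\times B^3)$. By (F1) and Theorem 3.4, some relative trisection of $X_0$ has a valid path with $e^\partial\le2\operatorname{ob}(\partial X_0)$. Attach $m$ bands to its central surface, away from the endpoints of the arcs. Each band contributes a trisected 1-handle $(\text{band})\times D^2$, so we obtain a relative trisection of $X$. Add the cocores of the bands to every vertex. This gives a valid path with no new edges. ∎

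**Corollary 3.6.** *The boundary complexity of $X$ is even. It vanishes exactly when $X$ is obtained from a once-punctured closed 4-manifold by attaching 1-handles. If $X$ has no $S^1\times B^3$ summand, it is at least twice the Heegaard genus of $\partial X$.*

*Proof.* Only $S^3$ has open book genus zero. Two pages of an open book form a Heegaard surface of genus $b_1(P)$. ∎

**Remark 3.7.** Let $\phi$ be the monodromy induced by $\mathcal T$, and let $d_e(\phi)$ be the least distance by which it moves a vertex of the arc complex. The main proposition of [CIMT, Section 5], in the arXiv version, asserts that $r\mathcal L^\partial(\mathcal T)\ge\frac13\,l\,d_e(\phi)$.

This is false. On a genus two page, a high power $\phi$ of a pseudo-Anosov map has $d_e(\phi)>6$ [MM]. Realize this open book by a relative trisection, and apply Theorem 3.4. The result has the same monodromy and boundary complexity at most $2l$.

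The gap is in the final step of that proof, where a path of arcs in $\Sigma\setminus\alpha$ is transferred to the page by capping off boundary components. Arcs that end on those components, or merely encircle them, do not give essential arcs in the page.

## 4. Interior complexity and 3-handles

### 4.1. Cancelling 3-handles

The following handle decomposition is standard; see [MSZ] for closed manifolds and [KM] for the relative case. We recall the construction because we need to locate the attaching spheres.

**Lemma 4.1.** *Let $(x,y)$ be a triangular pair defining $(H_\alpha,H_\beta)$, and let $(x',z)$ be a triangular pair defining $(H_\alpha,H_\gamma)$. Then $X$ is obtained from $X_{\beta\gamma}$ by attaching surface-framed 2-handles along the curves of $x$ that do not belong to $y$, followed by one 3-handle for each curve $c$ common to $x'$ and $z$.*

*The attaching spheres $S_c$ can be chosen so that, whenever $c$ also belongs to $x$, the following hold.*

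1. *If $c\notin y$, then $S_c$ meets the belt circle of the 2-handle attached along $c$ once, and misses all other belt circles.*
2. *If $c\in y$, then $S_c$ lies in $\partial X_{\beta\gamma}$, misses the 2-handles, and meets $\Sigma$ in $c$.*

*Proof.* Attach surface-framed 2-handles to $H_\beta\times I$ along the curves of $x$ not in $y$, pushed slightly into $H_\beta\times\{1\}$. By Lemma 2.1, sliding only $y$ makes $(x,y)$ standard. So each 2-handle cancels a 1-handle, and the result is the model of (F2). The surgered copy of $H_\beta\times\{1\}$ is the compression body defined by $x$. By uniqueness in (F2), we may identify this model with $X_{\alpha\beta}$. Thus adding $X_{\alpha\beta}$ to $X_{\beta\gamma}$ attaches the stated 2-handles.

In this copy of $H_\alpha$, a curve of $x$ not in $y$ bounds a disk made of an annulus and a parallel copy of the core of its own 2-handle. A curve common to $x$ and $y$ bounds a copy of its disk in $H_\beta$, away from the 2-handles.

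The curves common to $x'$ and $z$ bound disjoint disks in $H_\alpha$ and in $H_\gamma$. In $H_\alpha$ we use the disks just described whenever $c\in x$. Let $S_c$ be the union of the two disks bounded by $c$. Surgery along these spheres turns $N_{\gamma\alpha}$ into $P\times I$. By (F2), the last sector is $N_{\gamma\alpha}\times I$ with 3-handles attached along them. ∎

**Proposition 4.2.** *Each segment of a valid path contains at least $h_*(X)$ edges of type 0.*

*Proof.* We use only the closed curves along the path. They return to their starting position, so by symmetry it suffices to treat the first segment. Suppose it has $t$ edges of type 0.

Apply Lemma 4.1 with $x,y,z,x'$ the curve systems of $v_2,v_3,v_6,v_7$. Since $x'$ is also the curve system of $v_1$, all but at most $t$ of its curves belong to $x$. Hence all but at most $t$ of the 3-handles fall under case (1) or case (2).

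The spheres in case (2) have connected complement in $\partial X_{\beta\gamma}$, since their curves have connected complement in $\Sigma$. By (F3), they are belt spheres of 1-handles, and they miss all other attaching regions. Each such 1-handle, together with the 3-handle on its belt sphere, forms an $S^1\times S^3$ summand. Remove these pairs to obtain $X_0$.

The 3-handles in case (1) cancel distinct 2-handles simultaneously. Therefore $h(X_0)\le t$. ∎

### 4.2. Three-layer links

Every 2-handlebody is an achiral Lefschetz fibration over the disk [Ha, EF], and such a fibration gives a relative trisection diagram with one new handle for each vanishing cycle [CGP]. This is not enough for us. Arcs cannot move during a transition, so each pair of curve systems must lie in the complement of a full set of arcs. We need a fibration whose vanishing cycles intersect very sparsely.

Let $P$ be a connected orientable surface with boundary. Let $A,B,C$ be three multicurves on $P$ in general position; parallel components are allowed. A *three-layer link* is a link
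$$\left(A\times\{-\tfrac12\}\right)\cup\left(C\times\{0\}\right)\cup\left(B\times\{\tfrac12\}\right)\subset P\times[-1,1],$$
each component of which has framing $\pm1$. All framings in this subsection are measured relative to the page. The link *presents* the manifold obtained by attaching 2-handles along it to the face $P\times[-1,1]\times\{0\}$ of $P\times[-1,1]\times I$.

We build a diagram from such a link. Mark a point on each component $K$, away from the crossings. Starting from $P\times\{0\}$, we add one handle and three curves $\alpha_K,\beta_K,\gamma_K$ for each $K$.

- **$K\subset A$.** Tube $P\times\{0\}$, vertically at the marked point, to the boundary of a thin solid torus around $K\times\{-\frac12\}$. Let $\beta_K$ be a meridian of this torus, and let $\gamma_K$ be the framing curve on it. Removing the solid torus and the solid tube from the annulus $K\times[-\frac12,0]$ leaves a disk. Let $\alpha_K$ be its boundary.
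- **$K\subset B$.** Do the same above $P\times\{0\}$, exchanging the roles of $\alpha_K$ and $\beta_K$.
- **$K\subset C$.** Add a small unknotted handle next to the marked point, with standard curves $\alpha_K$ and $\beta_K$ bounding disks below and above. Let $\gamma_K$ be the band sum of $K$ with a $(1,\pm1)$ curve on this handle. Choose the sign so that the surface framing is the given framing.

Call the resulting surface $\Sigma$. In the three cases, we call $\alpha_K$, $\beta_K$ and $\gamma_K$, respectively, the *long* curve of $K$. It agrees with $K\times\{0\}$ away from the marked point. The other two curves of $K$ are *short*. By construction:

**(I)** The three curves of one component meet pairwise once. Curves of different components meet only if both are long, and then exactly at the crossings of those components.

**Lemma 4.3.** *The tuple $(\Sigma;\alpha,\beta,\gamma)$ is a relative trisection diagram of the presented manifold, with page $P$. All three pairs are triangular and have no common curves.*

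*Proof.* Given two of the systems $x,y$, list first the components whose $x$-curve is long, and last those whose $y$-curve is long. By (I), this order makes $(x,y)$ triangular. In particular, the intersection matrix is unimodular, so both systems have connected complement. By Lemma 2.1, we have a relative trisection diagram with $s_1=s_2=s_3=0$.

Each added handle is a stabilization of the splitting of $P\times[-1,1]$ along $P\times\{0\}$, with dual disks bounded by $\alpha_K$ and $\beta_K$. Hence $N_{\alpha\beta}=P\times[-1,1]$, and $X_{\alpha\beta}=N_{\alpha\beta}\times I$. By Lemma 4.1 with the labels permuted, the trisected manifold is obtained from this sector by attaching surface-framed 2-handles along $\gamma$. This framed link is isotopic to the given three-layer link. ∎

The next lemma refines the construction of [Ha, EF], from which we take the ideas of bridging the crossings and of correcting framings with extra holes.

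**Lemma 4.4.** *Every 2-handlebody is presented by a three-layer link with the following properties.*

1. *Each component of $A$ or $B$ meets $C$ at most once.*
2. *The crossings of $A$ with $B$ come in groups of four. Each group forms the corners of a small square disk in $P\setminus C$, bounded by two components of $A$ and two of $B$. These four components take part in no other crossings of $A$ with $B$.*

*Proof.* Write the union of the 0- and 1-handles as $P_0\times[-1,1]\times I$, with $P_0$ planar. The complement of the face $P_0\times[-1,1]\times\{0\}$ in the boundary is a neighborhood of a graph. So we may isotope the attaching link into that face. Project it generically to $P_0$, and add kinks until every framing is the blackboard framing plus one.

*Step 1: bridge the crossings.* At each crossing, attach an arch-shaped tube to $P_0\times\{0\}$. Run the overstrand along the top of the tube and the understrand beneath the arch. The link becomes a multicurve $C$, with framings $+1$, on a surface $P_1\subset P_0\times[-1,1]$.

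Let $A$ consist of the meridians of the tubes. They bound disks below $P_1$, and each meets $C$ once, on an overstrand. Let $B$ consist of the boundaries of the disks spanning the arches. These disks lie above $P_1$, and each boundary meets $C$ once, on an understrand. Each curve of $A$ meets the corresponding curve of $B$ once, and misses the others.

The manifold $P_0\times[-1,1]$ is obtained from $P_1\times[-\varepsilon,\varepsilon]$ by attaching 3-dimensional 2-handles along $A\times\{-\varepsilon\}$ and $B\times\{\varepsilon\}$. Take the product with $I$. Our 4-manifold is then obtained from $P_1\times([-\varepsilon,\varepsilon]\times I)$ by attaching 2-handles along $A$, $C$ and $B$ in the pages over $(-\varepsilon,\frac12)$, $(0,0)$ and $(\varepsilon,\frac12)$. These three points occur in this order on the boundary of the rectangle. So we have a three-layer link, except that $A$ and $B$ have framing $0$.

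*Step 2: double the 0-framed curves.* For each component $K$ of $A$ or $B$, make a small hole in the page beside $K$, away from the crossings. In the same layer, add a 0-framed copy $K'$ of $K$ which is parallel to $K$, except that it passes on the other side of the hole.

This does not change the 4-manifold. Sliding $K'$ over $K$ turns it into a 0-framed curve parallel to the new boundary component, and a 2-handle along such a curve fills the hole back in. Properties (1) and (2) now hold.

*Step 3: correct the framings.* Each 0-framed curve $K$, including each copy added in Step 2, is now joined to the boundary of the page by a short arc missing all other curves. Extend this arc just across $K$, and make a small hole at its end. In the layer of $K$, add a curve $e$ around the new hole with framing $+1$. Change the framing of $K$ to $-1$.

This does not change the 4-manifold either. The extended arc is the cocore of a band of the page, and so determines a 1-handle. Only $K$ and $e$ run over it, once each. Slide $K$ over $e$, and cancel $e$ against the 1-handle. This restores the page and the curve $K$, with framing $-1+1=0$.

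The curves $e$ meet no other curves, so (1) and (2) still hold. ∎

### 4.3. Paths without type 0 edges

**Theorem 4.5.** *For every $X$, we have $r\mathcal L^\circ(X)\ge3h_*(X)$. Moreover, $r\mathcal L^\circ(X)=0$ if and only if $h_*(X)=0$.*

*Proof.* The inequality is Proposition 4.2. It remains to find a valid path without type 0 edges when $h_*(X)=0$.

First let $X$ be a 2-handlebody. Take the link of Lemma 4.4 and the diagram of Lemma 4.3, with the marked points away from the squares. We claim that each pair $x,y$ of the three systems lies in a subsurface $S_{xy}$ satisfying the hypotheses of Lemma 2.2.

Form the graph with one vertex for each curve of $x\cup y$ and one edge for each intersection point. By (I), every short curve has valence one.

For the pair $(\gamma,\alpha)$, property (1) says that each long $\alpha$-curve meets the long $\gamma$-curves at most once in total. So the graph is a forest, and $H_1(\gamma\cup\alpha)$ is freely generated by the $2n$ curves. Put $Z=\gamma\cup\alpha$. The pair $(\beta,\gamma)$ is handled in the same way.

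For the pair $(\alpha,\beta)$, property (2) says that each component of the graph is a single edge or a 4-cycle with four leaves. Each 4-cycle corresponds to the boundary of a square in $\Sigma$. Let $Z$ be the union of $\alpha\cup\beta$ with these squares. Again $H_1(Z)$ is freely generated by the $2n$ curves.

In each case, let $S_{xy}$ be a regular neighborhood of $Z$. Since $(x,y)$ is triangular with no common curves, the intersection form on $H_1(S_{xy})\cong\mathbb Z^{2n}$ is unimodular. So each component of $S_{xy}$ has connected boundary, and the total genus is $n$. This proves the claim.

Start at any vertex with curves $\alpha$. By Lemma 2.2, type $0^\partial$ edges move its arcs off $S_{\alpha\beta}$. Then replace the $\alpha$-curves by the $\beta$-curves in triangular order, using $n$ edges of type 1. Repeat with $S_{\beta\gamma}$, and then with $S_{\gamma\alpha}$. The result is a valid path with no type 0 edges.

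Finally, to add an $S^1\times S^3$ summand, take the connected sum, near $\partial\Sigma$, with the genus one diagram having three equal curves. Include the new punctured torus in each $S_{xy}$. The same construction applies, and the new curve never moves. ∎

**Corollary 4.6.** *A closed, simply connected 4-manifold $M$ has a handle decomposition without 1-handles if and only if $r\mathcal L^\circ(M\setminus\mathring B^4)=0$.*

*Proof.* There are no $S^1\times S^3$ summands, so $h_*=h$ for $M\setminus\mathring B^4$. Turning a handle decomposition of $M$ upside down exchanges its 1-handles and 3-handles. ∎

## 5. Bounds on the full invariant

The two complexities are made small by exchanging one kind of slide for the other. We now show that they cannot in general be minimized together. The next proposition is a relative version of the homological bound in [ANO].

**Proposition 5.1.** *If $H_1(X;\mathbb Z)$ has an element of prime order $q$, then $r\mathcal L(X)\ge\sqrt{2\log_2q}$.*

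*Proof.* Take a valid path whose second segment has $t$ edges. For a field $F$, let $J_\alpha\subset H_1(\Sigma,\partial\Sigma;F)$ be the annihilator of the $\alpha$-curves under the intersection pairing. Define $J_\beta$ and $J_\gamma$ similarly. Since $H_1(X)$ is the quotient of $H_1(\Sigma)$ by the three curve systems,
$$H^1(X;F)\cong J_\alpha\cap J_\beta\cap J_\gamma.$$

The $n+l$ curves and arcs of any vertex in the second segment form a basis of $J_\beta$. By triangularity, $J_\alpha\cap J_\beta$ is spanned by the elements common to $v_2$ and $v_3$. Likewise, $J_\beta\cap J_\gamma$ is spanned by the elements common to $v_4$ and $v_5$.

Express the elements common to $v_4$ and $v_5$ as integer columns in the basis $v_3$. Delete the rows corresponding to elements common to $v_2$ and $v_3$, and call the resulting matrix $R$. Then $\dim H^1(X;F)$ is the nullity of $R$ over $F$. By hypothesis, the rank of $R$ over $\mathbb F_q$ is smaller than its rank over $\mathbb Q$. So $q$ divides some nonzero minor of $R$.

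Each edge in the segment replaces a basis element by a combination of the current basis elements, with coefficients in $\{0,\pm1\}$. By induction, the element created by the $i$th edge has all its $v_3$-coordinates bounded in absolute value by
$$1+\sum_{j<i}2^{j-1}=2^{i-1}.$$
Thus all entries of $R$ are bounded by $2^t$. Moreover, all but at most $t$ columns are zero or standard basis vectors. Expanding along those columns bounds every minor by $t!\,2^{t^2}\le2^{2t^2}$.

It follows that $t\ge\sqrt{\frac12\log_2q}$. The same argument in $J_\gamma$ applies to the third segment. Adding the two bounds proves the proposition. ∎

**Theorem 5.2.** *For every prime $q$, there is a rational homology ball $X_q$ with a genus three relative trisection such that*
$$r\mathcal L^\circ(X_q)=0,\qquad r\mathcal L^\partial(X_q)\le4,\qquad r\mathcal L(X_q)\ge\sqrt{2\log_2q}.$$

*Proof.* Let $P$ be a once-punctured torus. Let $A$ and $C$ be curves in the classes $(1,0)$ and $(1,q)$, both with framing $-1$, and let $B$ be empty. Let $X_q$ be the manifold presented by this three-layer link. It has two 1-handles, two 2-handles, and $H_1(X_q)\cong\mathbb Z/q$. So it is a rational homology ball.

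Lemma 4.3 gives a relative trisection of genus $1+2=3$ with page $P$. In particular, $\operatorname{ob}(\partial X_q)\le2$. The three assertions now follow from Theorem 4.5, Theorem 3.5 and Proposition 5.1. ∎

Stabilizing these examples shows that $r\mathcal L$ is unbounded on relative trisections of any fixed genus $g\ge3$.

**Example 5.3.** Both complexities can vanish while $r\mathcal L$ does not. Let $X$ be the punctured K3 surface. It is a 2-handlebody [HKK] with boundary $S^3$, so $r\mathcal L^\circ(X)=r\mathcal L^\partial(X)=0$.

Suppose some valid path had only type 1 edges. Since $X$ is simply connected, Proposition 3.1 would give $l=0$. Capping off $\Sigma$ with a disk would then show that the K3 surface has $\mathcal L=0$. This contradicts [KT, Theorem 12], because its intersection form is even and has nonzero signature.

**Example 5.4.** The lower bound $r\mathcal L\ge2\operatorname{ob}_*$ is attained at every even value. Let $P$ be an annulus, let $C$ consist of $k\ge2$ parallel cores with framing $-1$, and let $A$ and $B$ be empty. The presented manifold $V_k$ is the linear plumbing of $k-1$ spheres of square $-2$.

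In the diagram of Lemma 4.3, a spanning arc misses $\alpha\cup\beta$ and meets each $\gamma_K$ once. Slide it over every $\beta_K$ along $\gamma_K$, with all bands on one side of the arc. This is a single type $0^\partial$ edge. The new arc misses $\beta\cup\gamma$ and meets each $\alpha_K$ once. A second such edge, sliding over every $\gamma_K$ along $\alpha_K$, makes it miss $\gamma\cup\alpha$. So $r\mathcal L(V_k)\le2$.

Boundary sums of these diagrams give $r\mathcal L(\natural^rV_k)\le2r$. The boundary of $\natural^rV_k$ has first homology $(\mathbb Z/k)^r$, so its open book genus is at least $r$. Theorem 3.5 now gives $r\mathcal L(\natural^rV_k)=2r$.

Theorem 5.2 uses torsion in homology to make the difference $r\mathcal L-r\mathcal L^\circ-r\mathcal L^\partial$ large. In Example 5.3 we know only that it is positive.

**Question 5.5.** Is $r\mathcal L(M\setminus\mathring B^4)$ unbounded as $M$ ranges over closed 4-manifolds with no 1-handles?
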